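\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}

\begin{document}

\title{Short proofs on the growth of (frequently) hypercyclic functions for differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beise and M\"uller proved that a differential operator $\varphi(D)$ has a hypercyclic function with conjugate indicator diagram $K$ whenever the compact convex set $K$ meets $\{|\varphi|=1\}$. We derive this from an explicit formula for polynomials, the exponential series and Baire's theorem. The same formula gives their theorem on slow growth, with one hypothesis removed. We also give direct proofs of their results on frequent hypercyclicity.
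\end{abstract}

\section{Introduction}

Let $T$ be a continuous operator on a topological vector space. A vector $f$ is \textbf{hypercyclic} for $T$ if the set $\{n\in\N:T^nf\in U\}$ is non-empty for each non-empty open set $U$. It is \textbf{frequently hypercyclic} if each of these sets has positive lower density. Except in Section~\ref{s3}, the space is $H(\C)$, the entire functions with locally uniform convergence, and
\[
T=\varphi(D):f\mapsto\sum_{n=0}^\infty\frac{\varphi^{(n)}(0)}{n!}f^{(n)},
\]
where $\varphi$ is a non-constant entire function of exponential type. The functions $e_a(z):=e^{az}$ satisfy $Te_a=\varphi(a)e_a$.

These operators have hypercyclic functions by a theorem of G.~Godefroy and J.~H.~Shapiro \cite{GS}, and frequently hypercyclic ones by a theorem of A.~Bonilla and K.-G.~Grosse-Erdmann \cite{BGE}. The exponential type of such functions is related to the position of
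\[
C_\varphi:=\{z\in\C:|\varphi(z)|=1\}
\]
(cf.\ \cite{BB}, \cite{BGE}). H.-P.~Beise and J.~M\"uller \cite{BM} refined this by studying the growth along each ray.

To state their results, put $M_f(r):=\max_{|z|=r}|f(z)|$, and let $H_K(z):=\max_{a\in K}\Ree(az)$ be the support function of a non-empty compact convex set $K\subset\C$. If $f\not\equiv0$ is of exponential type, there is a unique such set $K(f)$, the \textbf{conjugate indicator diagram} of $f$, with
\[
h_f(\theta):=\limsup_{r\to\infty}\frac{\log|f(re^{i\theta})|}{r}=H_{K(f)}(e^{i\theta})\qquad(\theta\in\mathbb{R})
\]
(see \cite[Chapter 5]{Boas}). In particular, the \textbf{indicator function} $h_f$ is continuous. The main theorem of \cite{BM} says that the diagram of a hypercyclic function can be prescribed.

\begin{theorem}\label{one}
If a compact convex set $K\subset\C$ meets $C_\varphi$, then $\varphi(D)$ has a hypercyclic function $f$ of exponential type with $K(f)=K$.
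\end{theorem}

For $K=\{\alpha\}$ much more is true. For translations, the next result is due to S.~M.~Duyos-Ruiz \cite{DR} (see also K.~C.~Chan and J.~H.~Shapiro \cite{CS}). In \cite{BM} it is proved under the additional assumption $\varphi'(\alpha)\ne0$.

\begin{theorem}\label{two}
Let $\alpha\in C_\varphi$ and let $q:[0,\infty)\to[1,\infty)$ tend to infinity. Then $\varphi(D)$ has a hypercyclic function $f_0e_\alpha$, where $f_0$ is entire and $M_{f_0}(r)=O(r^{q(r)})$.
\end{theorem}

The third theorem of \cite{BM} shows that frequent hypercyclicity needs a larger diagram. A continuum is a compact connected set with more than one point.

\begin{theorem}\label{three}
\begin{enumerate}
\item[(1)] If $K$ is compact and convex and $K\cap C_\varphi$ contains a continuum, then $\varphi(D)$ has a frequently hypercyclic function $f$ of exponential type with $K(f)\subset K$.
\item[(2)] If $f$ is of exponential type and $K(f)$ is a single point, then $f$ is not frequently hypercyclic for $\varphi(D)$.
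\end{enumerate}
\end{theorem}

In \cite{BM}, Theorem~\ref{one} is obtained from the Borel isomorphism, a functional calculus, two forms of Runge's theorem, the Godefroy--Shapiro criterion and a theorem of V.~Nestoridis on non-extendable functions. Sets with empty interior need an extra argument. Theorem~\ref{two} is transferred from the Chan--Shapiro theorem by an integral transform. We use none of these tools for the two theorems. Both come from the observation that, for a polynomial $P$ of degree $d$,
\[
P(x)\Bigl(1-\frac xn\Bigr)^{d+1}\to P(x),\qquad\text{while its translate}\qquad P(x+n)\Bigl(-\frac xn\Bigr)^{d+1}\to0.
\]

This observation proves Lemma~\ref{key} below, whose statement is known in abstract form. It goes back to H.~Salas \cite{Sal} and to W.~Desch, W.~Schappacher and G.~F.~Webb \cite{DSW}; see F.~Bayart and \'E.~Matheron \cite[Theorem 2.2]{BaMa} and S.~Shkarin \cite[Section 2]{Sh2}. In \cite{BaMa} and \cite{Sh2}, one proves that the matrix $(1/(j+k-1)!)_{j,k}$ is invertible, solves a linear system and estimates its solution. Here the approximating vectors are simply written down. The factor $(1-x/n)^{d+1}$ is familiar from two-point Hermite interpolation, and the passage from $\varphi(D)$ to a translation is an algebraic counterpart of the transform in \cite{BM}.

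Section~\ref{s2} contains the complete proofs of Theorems~\ref{one} and~\ref{two}. Section~\ref{s3}, which is not needed for them, recovers the version of Theorem~\ref{one} for locally defined symbols. Theorem~\ref{three} is proved in Section~\ref{s4}.

\section{Hypercyclic Functions for Differential Operators}\label{s2}

We write $\Po_a:=\{pe_a:p\text{ a polynomial}\}$. This space is dense in $H(\C)$. Throughout the section we fix $\alpha\in C_\varphi$ and put $\mu:=\varphi(\alpha)$. The following result covers both growth problems.

\begin{theorem}\label{generic}
Let $X$ be a Fr\'echet space that is continuously contained in $H(\C)$ and contains $\Po_\alpha$ as a dense subspace. Then the elements of $X$ that are hypercyclic for $T$ on $H(\C)$ form a residual subset of $X$.
\end{theorem}

We do not require $T$ to map $X$ into itself. The proof rests on a finite-dimensional fact.

\begin{lemma}\label{key}
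For all $u,v\in\Po_\alpha$ there is a sequence $(u_n)$ such that $u_n\to u$ and $T^nu_n\to v$, with all these functions lying in one finite-dimensional subspace of $\Po_\alpha$.
\end{lemma}

\begin{proof}
By linearity, it suffices to treat the pairs $(u,0)$ and $(0,u)$. Since $D(pe_\alpha)=e_\alpha(D+\alpha)p$, we have
\begin{equation}\label{leibniz}
T(pe_\alpha)=e_\alpha\sum_{j\ge0}\frac{\varphi^{(j)}(\alpha)}{j!}\,p^{(j)}.
\end{equation}
Let $s\ge1$ be the order of the zero of $\varphi-\mu$ at $\alpha$. By \eqref{leibniz}, the operator $A:=\mu^{-1}T-I$ lowers the degree of $p$ by exactly $s$, and annihilates $pe_\alpha$ if $\deg p<s$. Hence $A$ maps $\Po_\alpha$ onto itself, and $A^{d+1}u=0$ for some $d\ge0$. Taking images and preimages of $u$, we get $w_0,w_1,\ldots\in\Po_\alpha$ with
\[
w_d=u,\qquad Aw_0=0,\qquad Aw_k=w_{k-1}\quad(k\ge1).
\]
Define a linear map $L:\C[x]\to\Po_\alpha$ by $L\binom xk:=w_k$. Pascal's rule $\binom{x+1}k=\binom xk+\binom x{k-1}$ says that $L[R(x+1)]=(I+A)LR$ for every polynomial $R$. Therefore
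\[
T^nLR=\mu^nL[R(x+n)].
\]
Let $P(x):=\binom xd$, so that $LP=u$, and set
\[
P_n(x):=P(x)\Bigl(1-\frac xn\Bigr)^{d+1},\qquad Q_n(x):=P(x-n)\Bigl(\frac xn\Bigr)^{d+1}.
\]
The coefficients of $P(x\pm n)$ are $O(n^d)$. Thus, in the space of polynomials of degree at most $2d+1$,
\begin{align*}
P_n&\to P,& P_n(x+n)&=P(x+n)(-x/n)^{d+1}\to0,\\
Q_n&\to0,& Q_n(x+n)&=P(x)(1+x/n)^{d+1}\to P(x).
\end{align*}
As $|\mu|=1$, we can take $u_n:=LP_n$ for the pair $(u,0)$ and $u_n:=\mu^{-n}LQ_n$ for the pair $(0,u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
This is Birkhoff's transitivity argument (cf.\ \cite{GEP}). For a non-empty open set $V\subset H(\C)$, the set
\[
G_V:=\{f\in X:T^nf\in V\text{ for some }n\in\N\}
\]
is open in $X$. Apply Lemma~\ref{key} to any $u\in\Po_\alpha$ and some $v\in\Po_\alpha\cap V$. A finite-dimensional space has only one Hausdorff vector topology, so $u_n\to u$ in $X$ and $u_n\in G_V$ for large $n$. Hence $G_V$ is dense. Now let $V$ run through a countable base of $H(\C)$.
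\end{proof}

For a non-empty compact convex set $K$, let $\Exp(K)$ be the Fr\'echet space of entire functions $f$ for which all of the increasing norms
\[
\|f\|_m:=\sup_{z\in\C}|f(z)|\,e^{-H_K(z)-|z|/m}\qquad(m\in\N)
\]
are finite. It is continuously contained in $H(\C)$, it contains $\Po_a$ for $a\in K$, and its elements are of exponential type with $h_f(\theta)\le H_K(e^{i\theta})$. The next lemma is the classical pushing of poles, carried out on exponentials.

\begin{lemma}\label{push}
If $a\in K$ and $\dist(b,K)<1/m$, then $e_b$ is a $\|\cdot\|_m$-limit of elements of $\Po_a$.
\end{lemma}

\begin{proof}
First let $|b-a|<1/m$. From $|e_a|\le e^{H_K}$ and $r^j\le j!\,m^je^{r/m}$ we get $\|z^je_a\|_m\le j!\,m^j$. So for each $k\ge0$ the series
\[
z^ke_b=\sum_{j=0}^\infty\frac{(b-a)^j}{j!}\,z^{j+k}e_a
\]
converges absolutely with respect to $\|\cdot\|_m$. Thus all of $\Po_b$ lies in the $\|\cdot\|_m$-closure of $\Po_a$. By convexity, a general $b$ is reached from $a$ by finitely many steps of length less than $1/m$, each starting in $K$.
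\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
Take $\alpha\in K\cap C_\varphi$ and let $X$ be the closure of $\Po_\alpha$ in $\Exp(K)$. By Lemma~\ref{push}, $e_b\in X$ for all $b\in K$. For rational $\theta$ and $j\in\N$, consider the closed set
\[
F_{\theta,j}:=\bigl\{f\in X:|f(re^{i\theta})|\le j\,e^{rH_K(e^{i\theta})-r/j}\text{ for all }r\ge0\bigr\}.
\]
Choose $b\in K$ with $\Ree(be^{i\theta})=H_K(e^{i\theta})$. If $f$ and $f+te_b$ both lie in $F_{\theta,j}$, then $|t|\le2je^{-r/j}$ for all $r$, so $t=0$. Hence $F_{\theta,j}$ has empty interior.

By Theorem~\ref{generic} and Baire's theorem, some hypercyclic $f\in X$ lies in none of the sets $F_{\theta,j}$. An inequality $h_f(\theta)<H_K(e^{i\theta})$ would put $f$ into $F_{\theta,j}$ for large $j$. So $h_f(\theta)=H_K(e^{i\theta})$ for rational $\theta$, and by continuity for all $\theta$. This means that $K(f)=K$.
\end{proof}

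\begin{proof}[Proof of Theorem~\ref{two}]
The entire functions $f$ with
\[
\|f\|:=\sup_{r\ge1}r^{-q(r)}M_{f/e_\alpha}(r)<\infty
\]
form a Banach space that is continuously contained in $H(\C)$. It contains $\Po_\alpha$ because $q(r)\to\infty$. Apply Theorem~\ref{generic} to the closure of $\Po_\alpha$ in this space.
\end{proof}

\section{Differential Operators on $\Exp(K)$}\label{s3}

Beise and M\"uller deduce Theorem~\ref{one} from a result \cite[Theorem 2.3]{BM} in which $\varphi$ is only holomorphic near $K$ and orbits are dense in $\Exp(K)$. We show that the same arguments give this form too.

We recall some classical facts (see \cite[Chapter 5]{Boas}). Every function of exponential type with $K(f)\subset K$ belongs to $\Exp(K)$. For $f\in\Exp(K)$, the \textbf{Borel transform} $\Bo f(\xi):=\sum_{n\ge0}f^{(n)}(0)\xi^{-n-1}$ extends holomorphically to $\C\setminus K$ by
\begin{equation}\label{laplace}
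\Bo f(\xi)=e^{i\theta}\int_0^\infty f(re^{i\theta})e^{-\xi re^{i\theta}}\,dr,\qquad\Ree(\xi e^{i\theta})>H_K(e^{i\theta}).
\end{equation}
If $\Gamma_\rho$ is the positively oriented curve $\{\xi:\dist(\xi,K)=\rho\}$, where $\rho>0$, then the \textbf{P\'olya representation}
\begin{equation}\label{polya}
f=\frac1{2\pi i}\int_{\Gamma_\rho}\Bo f(\xi)\,e_\xi\,d\xi
\end{equation}
holds. For $\psi$ holomorphic near $K$, one defines $\psi(D)f$ by inserting the factor $\psi(\xi)$ into \eqref{polya}. The result is the same for all small $\rho$. Let $\T$ denote the unit circle.

\begin{theorem}\label{local}
Let $\varphi$ be holomorphic and non-constant on a domain containing $K$. Then $\varphi(D)$ has a hypercyclic vector in the space $\Exp(K)$ if and only if $\varphi(K)$ meets $\T$. In that case, the hypercyclic vectors $f$ with $K(f)=K$ form a residual set.
\end{theorem}

\begin{proof}
Fix $m$, a small $\rho<1/m$ and an integer $l>1/\rho$. On $\Gamma_\rho$ we have $\|e_\xi\|_m\le1$ and, by \eqref{laplace}, $|\Bo f|\le\|f\|_l/(\rho-1/l)$. Hence
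\begin{equation}\label{bound}
\|\psi(D)f\|_m\le C\,\|f\|_l\max_{\Gamma_\rho}|\psi|,
\end{equation}
with $C$ independent of $f$ and $\psi$. In particular, $\psi(D)$ is continuous on $\Exp(K)$.

The map $\xi\mapsto e_\xi$ is $\|\cdot\|_m$-continuous on $\Gamma_\rho$, so the Riemann sums of \eqref{polya} converge to $f$ in this norm. By Lemma~\ref{push}, $\Po_\alpha$ is therefore dense in $\Exp(K)$ for every $\alpha\in K$. Since $\Bo(z^ke_\alpha)(\xi)=k!(\xi-\alpha)^{-k-1}$, Cauchy's formula shows that \eqref{leibniz} holds for every symbol holomorphic near $K$. It follows that $\varphi(D)\psi(D)=(\varphi\psi)(D)$, first on $\Po_\alpha$ and then on $\Exp(K)$.

Suppose that $|\varphi(\alpha)|=1$ for some $\alpha\in K$. Lemma~\ref{key} remains valid, since it only used \eqref{leibniz}. The proof of Theorem~\ref{generic} applies with the separable space $\Exp(K)$ in place of both $X$ and $H(\C)$. Removing the nowhere dense sets $F_{\theta,j}$ leaves a residual set of hypercyclic vectors with $K(f)=K$.

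Otherwise $|\varphi|<1$ on $K$ or $|\varphi|>1$ on $K$. In the first case, \eqref{bound} with $\psi=\varphi^n$ and small $\rho$ gives $\|\varphi(D)^nf\|_m\to0$. In the second case, \eqref{bound} applied to $\psi=\varphi^{-n}$ and the function $\varphi(D)^nf$ gives $\|\varphi(D)^nf\|_l\to\infty$ for $f\ne0$. In neither case is there a dense orbit.
\end{proof}

\section{Frequently Hypercyclic Functions for Differential Operators}\label{s4}

We return to entire $\varphi$ and to $T=\varphi(D)$ on $H(\C)$. In \cite{BM}, Theorem~\ref{three}(1) is transferred from a separate theorem of Beise on translations. It can be proved directly by a known method. One takes Fourier coefficients of a field of unimodular eigenvectors, following F.~Bayart and S.~Grivaux \cite{BG} (see also \cite[Chapter 9]{GEP}). One then realizes $T$ as a factor of a Bernoulli shift, as do M.~Murillo-Arcila and A.~Peris \cite{MP} and K.~Agneessens \cite{Ag}.

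\begin{proof}[Proof of Theorem~\ref{three}(1)]
The image of the continuum under $\varphi$ is connected and is not a point, so $\varphi(K)$ contains an arc of $\T$. Apart from finitely many critical points, $K$ is covered by countably many closed discs $B$ such that $\varphi$ is injective near $B$. By Baire's theorem, one of the compact sets $\varphi(K\cap B)$ contains an arc of $\T$. Inverting $\varphi$, we obtain an open interval $J$ of length less than $2\pi$ and a smooth map $\gamma:J\to K$ with $\varphi(\gamma(t))=e^{it}$.

Fix a smooth function $\chi\not\equiv0$ with compact support in $J$, and put
\[
g_n:=\int_J\chi(t)e^{int}e_{\gamma(t)}\,dt\qquad(n\in\Z).
\]
Then $Tg_n=g_{n+1}$, and two integrations by parts give
\begin{equation}\label{decay}
|g_n(z)|\le\frac{C}{1+n^2}\,(1+|z|)^2e^{H_K(z)}.
\end{equation}
The $g_n$ span a dense subspace of $H(\C)$. Indeed, if a continuous linear functional $\ell$ annihilates them, then all Fourier coefficients of $\chi(t)\ell(e_{\gamma(t)})$ vanish. So the entire function $w\mapsto\ell(e_w)=\sum_k\ell(z^k)w^k/k!$ vanishes on an arc, and hence $\ell=0$.

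Let $\omega=(\omega_n)_{n\in\Z}$ be independent standard complex Gaussian variables. Almost surely $\sum|\omega_n|/(1+n^2)<\infty$, and then by \eqref{decay}
\[
f_\omega:=\sum_{n\in\Z}\omega_ng_n
\]
converges and belongs to $\Exp(K)$. Moreover $Tf_\omega=f_{\sigma\omega}$, where $(\sigma\omega)_n:=\omega_{n-1}$. The shift $\sigma$ is ergodic. By Birkhoff's ergodic theorem, for each non-empty open $U\subset H(\C)$, the set $\{k:T^kf_\omega\in U\}$ almost surely has density $\Prob(f_\omega\in U)$.

To see that this probability is positive, choose a finite linear combination $g$ of the $g_n$ and an open neighbourhood $V$ of $0$ with $g+V+V\subset U$. For large $N$, the independent events
\[
\sum_{|n|\le N}\omega_ng_n\in g+V\qquad\text{and}\qquad\sum_{|n|>N}\omega_ng_n\in V
\]
both have positive probability. The first is a non-empty open condition on finitely many Gaussian variables, and the sum in the second tends to $0$ almost surely. Letting $U$ run through a countable base, we conclude that $f_\omega$ is almost surely frequently hypercyclic.
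\end{proof}

For the second part we count sign changes, as do Shkarin \cite{Sh1} and Beise and M\"uller \cite{BM}. Both papers interpolate the orbit by an entire function of exponential type zero and bound the number of its zeros. If Shkarin's Newton series is truncated, it is enough to count the zeros of a polynomial.

\begin{proof}[Proof of Theorem~\ref{three}(2)]
Let $K(f)=\{\lambda\}$, $\mu:=\varphi(\lambda)$ and $b_k:=((T-\mu I)^kf)(0)$. By \eqref{polya},
\[
b_k=\frac1{2\pi i}\int_{|\xi-\lambda|=\rho}\Bo f(\xi)(\varphi(\xi)-\mu)^k\,d\xi
\]
for every $\rho>0$. Hence $b_k=O(\varepsilon^k)$ for every $\varepsilon>0$. If $\mu=0$, then $T^kf(0)\to0$ and $f$ is not even hypercyclic. So let $\mu\ne0$, and consider the open set
\[
U:=\bigl\{g\in H(\C):|g(0)-1|<\tfrac14,\ |\mu^{-1}Tg(0)+1|<\tfrac14\bigr\}.
\]
It contains a linear combination of $e_a$ and $e_b$ whenever $\varphi(a)\ne\varphi(b)$.

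Fix $\delta>0$ and choose $\varepsilon>0$ with $\varepsilon^\delta(1+|\mu|)<1$. For $N\in\N$, put
\[
Q(x):=\sum_{0\le k\le\delta N}\binom xk\mu^{-k}b_k.
\]
The binomial theorem gives, for $0\le n\le N$,
\[
|T^nf(0)-\mu^nQ(n)|\le\sum_{\delta N<k\le n}\binom nk|\mu|^{n-k}|b_k|\le C\varepsilon^{\delta N}(1+|\mu|)^N,
\]
with $C$ independent of $N$. Let $N$ be so large that the right-hand side is less than $\min(1,|\mu|)/4$. If $n<N$ and $T^nf\in U$, then
\[
|\mu^nQ(n)-1|<\tfrac12\qquad\text{and}\qquad|\mu^nQ(n+1)+1|<\tfrac12.
\]
The angle between $Q(n)$ and $Q(n+1)$ is therefore obtuse, that is,
\[
\Ree Q(n)\,\Ree Q(n+1)+\Imm Q(n)\,\Imm Q(n+1)<0.
\]
So $\Ree Q$ or $\Imm Q$ changes sign in $(n,n+1)$. On the real line these are polynomials of degree at most $\delta N$, so there are at most $2\delta N$ such $n$. As $\delta$ was arbitrary, the set $\{n:T^nf\in U\}$ has density zero.
\end{proof}

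\begin{remark}
The proof of Lemma~\ref{key} only uses the vectors $w_0,\dots,w_{2d+1}$. It therefore applies to any linear map $A$ and any $u\in A^{d+1}(\ker A^{2d+2})$. This gives a proof without determinants of the known theorem \cite[Theorem 2.2]{BaMa} that $I+A$ is topologically mixing when $A$ is continuous and these vectors span a dense subspace.
\end{remark}

\end{document}
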